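\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Large prime factors of cubic polynomials]{Large prime factors of an irreducible cubic polynomial: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ermoshin showed that if $f\in\Z[X]$ is a monic irreducible cubic, then a positive proportion of the values $f(n)$ have a prime factor above $n^{1+c}$, for some $c=c(f)>0$.

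We give a short proof, with $c=10^{-33}$ for every $f$. It simplifies a recent argument of Lee, and it needs no sieve, no Weil bound and no sum-product estimate.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Historical overview}
Let $f\in\Z[X]$ be irreducible of degree at least $2$. No such polynomial is known to take infinitely many prime values. A classical substitute, going back to Chebyshev, is to find lower bounds for
$$P(x,f)=P^+\Big(\prod_{n\le x}f(n)\Big),$$
where $P^+$ denotes the largest prime factor. After work of Nagell \cite{nagell} and Erd\H{o}s \cite{erdos}, Tenenbaum \cite{tenenbaum} reached $P(x,f)\gg x\exp((\log x)^A)$ for every $A<2-\log 4$.

The first bound of the shape $x^{1+c}$ is Hooley's \cite{hooley}, for $X^2+1$. Heath-Brown \cite{HB} obtained one for $X^3+2$, with $c=10^{-303}$ and for a positive proportion of $n$, and Irving \cite{irving} raised the exponent to $10^{-52}$. Heath-Brown's method was carried over to certain quartics in \cite{dartyge,breteche,DM}, and to all monic irreducible cubics by Ermoshin \cite{ermoshin}. It sieves the norms of algebraic integers in a fundamental domain for the units, requires an auxiliary form to factor in a prescribed way, and uses an estimate for short exponential sums that rests on the Weil bound.

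Very recently Hu \cite{hu} and Lee \cite{lee} independently treated every degree $\ge3$. Lee's proof is the simplest that we know of. It does without the sieve and the units, and its one deep ingredient is the Bombieri--Weil bound, a consequence of the Riemann hypothesis for curves. Hu's proof, which we know only through \cite[Remark 1.2]{lee}, uses Bourgain's sum-product estimate.

We show that a different grouping of the moduli in Lee's argument removes the need for either ingredient, and removes much of the bookkeeping as well. In place of the Riemann hypothesis for curves we use the fact that a nonzero polynomial has no more roots than its degree. The result is Ermoshin's theorem with absolute constants.

\begin{theorem*}
Let $f\in\Z[X]$ be a monic irreducible cubic polynomial and let $c=10^{-33}$. If $x$ is large enough in terms of $f$, then $P^+(f(n))>x^{1+c}$ for at least $cx$ integers $n\in(x,2x]$. In particular
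$$P(x,f)\gg x^{1+c}.$$
\end{theorem*}

We have not optimized $c$. For comparison, \cite[Theorem 1.1]{lee} gives an exponent below $10^{-93}$ in degree $3$.

\subsection{Notation}
From now on $f$ is as in the theorem, $x$ is large, and implied constants depend at most on $f$. The letters $p$ and $\ell$ denote primes. A \emph{root modulo $m$} is an integer $0\le r<m$ with $m\mid f(r)$. The number $\rho(m)$ of these is multiplicative, and $\rho(p)\le3$. We write $\E$ for an average over a finite set, and
$$e(t)=\exp(2\pi it),\qquad \Delta_vF(X)=F(X+v)-F(X).$$

\subsection{Description of the method}
Besides Chebyshev's bound $\pi(w)\ll w/\log w$, we quote only the Erd\H{o}s--Tur\'an inequality (Lemma \ref{ET}) and the classical estimates
\begin{equation}\label{nagell}
\rho(p^k)\ll1,\qquad \sum_{p\le w}\frac{\rho(p)\log p}{p}=\log w+O(1)\quad(w\ge2),
\end{equation}
for which see \cite{nagell} or \cite[Section 2]{FQ}.

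The first step is the usual one, due in substance to Chebyshev and Erd\H{o}s: it is enough to find many $n$ for which $f(n)$ has a divisor larger than $3x$ made of small primes. We use the form given in \cite[Section 4]{lee}.

\begin{lemma}\label{cheb}
Let $\A$ be the set of $n\in(x,2x]$ such that $f(n)$ has a divisor $m>3x$ with $P^+(m)\le3x$. Let $\A'$ be the set of $n\in(x,2x]$ with $P^+(f(n))>x^{1+c}$. Then
$$\#\A'\ge\#\A-2cx+O(x/\log x).$$
\end{lemma}

\begin{proof}
For $n\in(x,2x]$ we have $x^3\ll f(n)<(3x)^3$. Call a prime large if it exceeds $3x$, and let $L(n)$ be the sum of $\log p$ over the large prime factors of $f(n)$, with multiplicity. By \eqref{nagell}, the other primes contribute
$$\sum_{p\le3x}\log p\sum_{\substack{k\ge1\\ p^k<(3x)^3}}\rho(p^k)\Big(\frac{x}{p^k}+O(1)\Big)=x\log x+O(x)$$
to $\sum_n\log f(n)=3x\log x+O(x)$. Hence $\sum_nL(n)=2x\log x+O(x)$.

The product of the large prime factors of $f(n)$ is less than $(3x)^3$, so there are at most two of them. If $n\in\A$, the product is less than $(3x)^2$, so there is at most one. We use the bound on their product when $n\in\A'$ and the bound on their number when $n\notin\A'$. In both cases
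$$L(n)\le\big(2+2c-\ind{n\in\A}+\ind{n\in\A'}\big)\log x+O(1).$$
Summing over $n$ gives the lemma.
\end{proof}

Our divisors are products of six primes. Put
$$y=(3x)^{1/99},\qquad \delta=1/4000,\qquad z=y^\delta,\qquad I=\{1,11,12,13,14,48\},$$
and let $\PP_i$ be the set of primes in $(y^i,y^iz]$. Let $\QQ$ be the set of products of four primes, one from each of $\PP_{11},\PP_{12},\PP_{13},\PP_{14}$, and let
$$\M=\{\ell pq:\ \ell\in\PP_1,\ p\in\PP_{48},\ q\in\QQ\}.$$
The elements of $I$ add up to $99$, so each $m\in\M$ has $m>3x$ and $P^+(m)\le 3x$. We study
$$S=\sum_{m\in\M}\#\{n\in(x,2x]:\ m\mid f(n)\}=xS_0+S_1,$$
where, with $\nu$ running over the roots modulo $m$,
$$S_0=\sum_{m\in\M}\frac{\rho(m)}{m},\qquad S_1=\sum_{m\in\M}\sum_{\nu}\Big(\ind{x<\nu\le2x}-\frac xm\Big).$$
It is easy to see that $S_0\gg1$ and that $S$ counts each $n$ a bounded number of times. The work lies in proving that $S_1=o(x)$.

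The general plan for this is Lee's \cite{lee}. The modulus is a prime $p$ times a product of smaller primes. The roots modulo $p$ are sorted into families, in each of which they have the form $G(t)/D$ for a fixed polynomial $G$ and a fixed integer $D$. The cofactors of $p$ are sorted modulo $D$. The Cauchy--Schwarz inequality then leaves sums over $t$ whose modulus has only small prime factors, and these can be differenced as in \cite{HB}.

We depart from \cite{lee} in two ways.
\begin{enumerate}
\item We hold the prime $\ell$ fixed and let $q$ run through just $\ell$ consecutive terms of a progression with difference $D$. The complete sums modulo $\ell$ that remain after differencing then carry a multiplier that runs through \emph{distinct residues modulo $\ell$}. So we need them only on average over the multiplier, and orthogonality is enough. The diagonal is simply the multiplier $0$. Also, these $q$ are nearly equal, so no separate dissection of the ranges of $p$ and $q$ is needed.
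\item We write each phase as one integer polynomial divided by the modulus, and never split it into local factors. As a result the moduli need not be coprime to $D$.
\end{enumerate}
The exponents in $I$ are chosen so that $\ell p$ is much smaller than $q$, while $\ell$ times any prime factor of $q$ is much smaller than $p^{1/3}$.

\section{Auxiliary lemmas}
\subsection{The roots of $f$ modulo $p$}
The next lemma is an explicit form of the cubic case of \cite[Lemma 3.1]{lee}.

\begin{lemma}\label{param}
Let $T\ge1$. To each pair of integers $(a,b)\ne(0,0)$ with $|a|,|b|\le T$ one can attach an integer $D$, a monic cubic $N\in\Z[X]$, and a polynomial $G\in\Z[X]$ of degree at most $2$ whose coefficient of $X^2$ is $b$, so that the following hold.
\begin{enumerate}
\item We have $0<|D|\ll T^3$. For integers $|t|\le T$ we have $0<|N(t)|\ll T^3$ and $G(t)\ll T^3$.
\item If $T<p\le T^3$ and $r$ is a root modulo $p$, then for some pair $(a,b)$ and some integer $|t|\le T$,
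$$N(t)\equiv0\pmod p,\qquad G(t)\equiv Dr\pmod p.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a complex zero of $f$. The algebraic integer $u=a\theta+b\theta^2$ is irrational, so it has degree $3$. Let $N$ be its minimal polynomial. The zeros of $N$ are irrational and $O(T)$, which gives the bounds for $N(t)$. Write $u^2=A_0+A_1\theta+A_2\theta^2$ with integers $A_i\ll T^2$, and put
$$G(X)=b(X^2-A_0)-A_2X,\qquad D=bA_1-aA_2.$$
Then $G(u)=D\theta$. Up to sign, $D$ is the determinant of $1,u,u^2$ in the basis $1,\theta,\theta^2$, so $D\ne0$. This proves (1).

For (2), there are more than $p$ integer triples in $[0,T]^3$. The pigeonhole principle therefore gives a nonzero triple $(a,b,t)\in[-T,T]^3$ with $ar+br^2\equiv t\pmod p$. Since $p>T$, we have $(a,b)\neq(0,0)$. The ring homomorphism $\Z[\theta]\to\F_p$ with $\theta\mapsto r$ sends $u$ to $t$. Apply it to the equations $N(u)=0$ and $G(u)=D\theta$.
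\end{proof}

\subsection{Discrepancy}
By the \emph{discrepancy} of points $\xi_1,\dots,\xi_M\in\R/\Z$ we mean
$$\sup_J\big|\#\{i:\xi_i\in J\}-M|J|\big|,$$
where $J$ runs over the arcs of $\R/\Z$. It is at most $M$.

\begin{lemma}[Erd\H{o}s--Tur\'an \cite{ET}]\label{ET}
For every integer $H\ge1$, the discrepancy is
$$\ll\frac MH+\sum_{h=1}^H\frac1h\Big|\sum_{i=1}^Me(h\xi_i)\Big|,$$
with an absolute implied constant.
\end{lemma}

\subsection{A $q$-van der Corput estimate on average}
The differencing below is that of \cite{HB}, arranged so that it ends in a Gowers norm \cite{gowers}. Averaging a complete sum over a coefficient, in order to reduce it to a count of solutions, is an old device; see for instance Mordell \cite{mordell}.

\begin{lemma}\label{vdc}
Let $\ell$ be a prime and let $U,V\in\F_\ell[X]$ be nonzero, with $\deg U<\deg V=3$. For $t\in\F_\ell$ put $R(t)=U(t)/V(t)$, or $R(t)=0$ if $V(t)=0$. There are numbers $\epsilon(\lambda)\ge0$, for $\lambda\in\F_\ell$, that satisfy
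$$\sum_{\lambda\in\F_\ell}\epsilon(\lambda)\ll\ell^{1-1/256}$$
and have the following property. Let $d=d_1\cdots d_8$, where the $d_i\le W$ are positive integers prime to $\ell$. Let $\Phi\in\Z[X]$ satisfy $\Phi(t)\equiv\lambda dR(t)\pmod\ell$ for all $t\in\Z$. Then for $T\ge1$
$$\sum_{|t|\le T}e\Big(\frac{\Phi(t)}{\ell d}\Big)\ll T\epsilon(\lambda)+\ell W.$$
The implied constants are absolute.
\end{lemma}

\begin{proof}
Write $\Delta_{\mathbf v}=\Delta_{v_1}\cdots\Delta_{v_8}$, and define $\epsilon(\lambda)$ by
$$\epsilon(\lambda)^{256}=\E_{(t,\mathbf v)\in\F_\ell^9}\,e\big(\lambda\Delta_{\mathbf v}R(t)/\ell\big).$$
The right side is nonnegative, since the average over $t$ and $v_1$ is a squared modulus.

Put $\phi=\Phi/(\ell d)$ and $\mathbf d=(d_1,\dots,d_8)$, and let $\mathbf n$ run over $\{1,\dots,\ell\}^8$. Shifting $t$ by $\mathbf n\cdot\mathbf d$ and averaging gives
$$\sum_{|t|\le T}e(\phi(t))=\sum_{|t|\le T}\E_{\mathbf n}\,e(\phi(t+\mathbf n\cdot\mathbf d))+O(\ell W).$$
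If $\Psi$ is a real function of several independent variables, the Cauchy--Schwarz inequality gives $|\E\, e(\Psi)|^2\le\E\, e(\Psi'-\Psi)$, where $\Psi'$ is $\Psi$ with one variable replaced by an independent copy. Applying this to $n_1,\dots,n_8$ in turn, we get
\begin{equation}\label{box}
\big|\E_{\mathbf n}\,e(\phi(t+\mathbf n\cdot\mathbf d))\big|^{256}\le\E_{\mathbf n,\mathbf n'}\,e\big(\Delta_{\mathbf v}\phi(t+\mathbf n\cdot\mathbf d)\big),\qquad v_i=(n_i'-n_i)d_i.
\end{equation}
Now $\Delta_v$ maps $\Z[X]$ into $v\Z[X]$. So $\Delta_{\mathbf v}\Phi/d$ lies in $\Z[X]$, and its values are congruent modulo $\ell$ to those of $\lambda\Delta_{\mathbf v}R$. Moreover $(t+\mathbf n\cdot\mathbf d,\mathbf v)$ is uniformly distributed in $\F_\ell^9$, because $\ell\nmid d$. The right side of \eqref{box} is therefore $\epsilon(\lambda)^{256}$, and the bound for the sum over $t$ follows.

It remains to estimate $\sum\epsilon(\lambda)$. By orthogonality,
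$$\sum_{\lambda\in\F_\ell}\epsilon(\lambda)^{256}=\ell^{-8}\,\#\{(t,\mathbf v)\in\F_\ell^9:\ \Delta_{\mathbf v}R(t)=0\}.$$
By H\"older's inequality it suffices to show that this is $O(1)$. We may assume that $\ell>768$, and we may discard the $O(\ell^8)$ tuples in which some $v_i$ is $0$.

The rational function $U/V$ has between $1$ and $3$ poles in $\overline{\F}_\ell$, counted with multiplicity. A nonempty set of fewer than $\ell$ points is not invariant under a nonzero translation. So each $\Delta_{v_i}$ leaves at least one pole, and it at most doubles their number. Thus $\Delta_{\mathbf v}(U/V)$ is a nonzero rational function of degree at most $3\cdot2^8=768$, and it has at most $768$ zeros. It agrees with $\Delta_{\mathbf v}R(t)$ for all but at most $768$ values of $t$. Hence each remaining $\mathbf v$ gives $O(1)$ solutions $t$, as required.
\end{proof}

\section{Preliminaries of the proof}

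A term of $S_1$ is given by a modulus $m=\ell pq$ and a root $\nu$ modulo $m$. Let $r_0$, $r$ and $s$ be the reductions of $\nu$ modulo $\ell$, $p$ and $\ell q$. By the Chinese remainder theorem, the terms of $S_1$ correspond bijectively to the choices of
$$(\ell,r_0),\qquad(p,r),\qquad(q,s),$$
where $r_0,r,s$ are roots modulo $\ell,p,\ell q$ and $s\equiv r_0\pmod\ell$. Given $\ell$, $r_0$ and $q$, there are at most $3^4=81$ values of $s$. We sort the pairs $(p,r)$ into families and the pairs $(q,s)$ into blocks.

\emph{Families.} Define $T$ by $T^3=y^{48}z$. For each $(p,r)$ with $p\in\PP_{48}$, fix $a,b,t$ as in Lemma \ref{param}(2). Then
\begin{equation}\label{family}
N(t)=jp\quad\text{with }0<|j|\ll z,\qquad G(t)\equiv Dr\pmod p.
\end{equation}
A \emph{family} is the set of all $(p,r)$ with given $(a,b,j)$. There are $O(T^2z)$ families, and $D,N,G$ are fixed in each. We call $t$ the \emph{parameter} of $(p,r)$. Within a family $t$ determines $p$, so at most three members share a parameter.

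\emph{Blocks.} Fix $(\ell,r_0)$ and a family. Cut the positive integers into intervals of length $\ell|D|$, and cut each interval into residue classes modulo $D$. Each piece consists of $\ell$ consecutive terms of a progression with difference $|D|$. A \emph{block} $\B$ is the set of all $(q,s)$ with $q\in\QQ$ in a given piece, when this set is nonempty. Thus $\#\B\le81\ell$. Since
\begin{equation}\label{sizes}
\ell|D|\ll y^{49}z^2,\qquad y^{50}<q\le y^{50}z^4,
\end{equation}
there are $O(y^{50}z^4/\ell)$ blocks.

Now fix a block $\B$ as well. Let $K\ge2$ be a common multiple of the values $\varphi(\ell qq')$ of Euler's function, for $q,q'\in\QQ$. For $(q,s)\in\B$ and \emph{any} integer $t$ put
$$\psi_{q,s}(t)=jN(t)^{K-1}\,\frac{Ds-G(t)}{D\ell q}.$$
The denominator $D$ cancels in differences: if $(q,s),(q',s')\in\B$ and $q'=q+kD$, then
\begin{equation}\label{diff}
\psi_{q,s}(t)-\psi_{q',s'}(t)=\frac{jN(t)^{K-1}\big(sq'-s'q-kG(t)\big)}{\ell qq'}.
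\end{equation}
Let $\D(t)$ be the discrepancy of the points $\psi_{q,s}(t)$, $(q,s)\in\B$. When $t$ is the parameter of a member of the family, these points are almost a translate of the points $\nu/m$. This gives the following bound.

\begin{lemma}\label{compare}
Let $(p,r)$ be a member of the family, with parameter $t$. Then
$$\sum_{(q,s)\in\B}\Big(\ind{x<\nu\le2x}-\frac xm\Big)\ll\D(t)+z^3.$$
\end{lemma}

\begin{proof}
Fix $(q',s')\in\B$, with modulus $m'=\ell pq'$ and root $\nu'$. For $(q,s)\in\B$ write $q'=q+kD$, so that $|k|<\ell$. By \eqref{family},
$$\nu q'-\nu'q\equiv rkD\equiv kG(t)\pmod p,$$
so $\nu q'-\nu'q=kG(t)+pw$ for an integer $w$. Reducing this equation modulo $\ell qq'$ gives
$$pw\equiv sq'-s'q-kG(t)\pmod{\ell qq'}.$$
As $0<|j|<y$, the number $N(t)=jp$ is prime to $\ell qq'$. By Euler's theorem, $jN(t)^{K-1}$ is then an inverse of $p$ modulo $\ell qq'$. So $w/(\ell qq')$ is congruent to \eqref{diff} modulo $1$, and
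$$\frac\nu m-\frac{\nu'}{m'}=\frac{pw+kG(t)}{\ell pqq'}\equiv\psi_{q,s}(t)-\psi_{q',s'}(t)+\frac{kG(t)}{\ell pqq'}\pmod1.$$
The last term is $O(zy^{-100})$. Put $\eta=z^2/y$. Using also \eqref{sizes}, we find that
$$\frac\nu m\equiv\psi_{q,s}(t)+\beta+O(\eta)\pmod 1,\qquad\frac xm=\frac x{m'}+O(\eta),$$
where $\beta$ does not depend on $(q,s)$.

Hence there are arcs $J^-$ and $J^+$ of length $x/m'+O(\eta)$, independent of $(q,s)$, such that
$$\psi_{q,s}(t)\in J^-\ \Longrightarrow\ \frac xm<\frac\nu m\le\frac{2x}m\ \Longrightarrow\ \psi_{q,s}(t)\in J^+.$$
The sum in the lemma is therefore $O(\D(t)+\eta\,\#\B)$, and $\eta\,\#\B\ll z^3$.
\end{proof}

\section{Bounding $S_1$}

We keep $(\ell,r_0)$, the family and the block fixed. Since $\D(t)\ge0$, we may sum over all integers $|t|\le T$, whether or not $N(t)/j$ is prime.

\begin{lemma}\label{mean}
If $\ell\nmid b$, then
$$\sum_{|t|\le T}\D(t)\ll T\ell^{1-1/512}\log\ell.$$
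\end{lemma}

\begin{proof}
For $1\le h<\ell$ put $\Sigma_h(t)=\sum_{(q,s)\in\B}e(h\psi_{q,s}(t))$. By \eqref{diff},
$$\sum_{|t|\le T}|\Sigma_h(t)|^2=\sum_{(q,s)\in\B}\ \sum_{(q',s')\in\B}\ \sum_{|t|\le T}e\Big(\frac{\Phi(t)}{\ell qq'}\Big),$$
where $q'=q+kD$ and $\Phi=hjN^{K-1}(sq'-s'q-kG)\in\Z[X]$.

We apply Lemma \ref{vdc} with $U=Dr_0-G$ and $V=N$, reduced modulo $\ell$. Here $U\ne0$ because $\ell\nmid b$, and $U,V$ do not depend on $(q,s)$ or $(q',s')$. The number $d=qq'$ is a product of eight primes, each different from $\ell$ and at most $W=y^{14}z$. Since $s\equiv s'\equiv r_0\pmod\ell$ and $\ell-1$ divides $K$, we have $\Phi(t)\equiv hjkR(t)\pmod\ell$ for all $t$. The sum over $t$ is therefore
$$\ll T\epsilon(\lambda)+\ell W,\qquad\text{where }\lambda=\frac{hjk}{q(q+kD)}\in\F_\ell.$$

For fixed $q$, distinct $q'$ give distinct $\lambda$. Indeed, $\ell\nmid hjq$, so if $k_1$ and $k_2$ give the same $\lambda$, then $k_1(q+k_2D)\equiv k_2(q+k_1D)$, whence $k_1\equiv k_2\pmod\ell$. As $k$ ranges within $\ell$ consecutive integers, $k_1=k_2$. Each $\lambda$ thus arises from at most $81$ pairs $(q',s')$. Since $\ell W\le y^{15}z^2\le T\ell^{-1/256}$, we obtain
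$$\sum_{|t|\le T}|\Sigma_h(t)|^2\ll\ell\sum_{\lambda\in\F_\ell}\big(T\epsilon(\lambda)+\ell W\big)\ll T\ell^{2-1/256}.$$
By the Cauchy--Schwarz inequality, $\sum_{|t|\le T}|\Sigma_h(t)|\ll T\ell^{1-1/512}$. Lemma \ref{ET} with $H=\ell-1$ completes the proof.
\end{proof}

We now add up the terms of $S_1$ with a given $(\ell,r_0)$. By Lemmas \ref{compare} and \ref{mean}, a family with $\ell\nmid b$ contributes $O(T\ell^{1-1/512}\log\ell)$ for each block. There are $O(T^2z/\ell)$ families with $\ell\mid b$, and each of them trivially contributes $O(T\ell)$ for each block. The total is
$$\ll\frac{y^{50}z^4}{\ell}\Big(T^2z\cdot T\ell^{1-1/512}\log\ell+\frac{T^2z}{\ell}\cdot T\ell\Big)\ll y^{98-1/512}z^6\log y.$$
There are at most $3yz$ pairs $(\ell,r_0)$. Since $y^{99}=3x$ and $7\delta<1/512$, we conclude that
\begin{equation}\label{S1}
S_1\ll xy^{7\delta-1/512}\log y=o(x).
\end{equation}

\section{Treating $S_0$}

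The sets $\PP_i$ are disjoint, so the sum $S_0$ factors. By \eqref{nagell},
\begin{equation}\label{S0}
S_0=\prod_{i\in I}\sum_{p\in\PP_i}\frac{\rho(p)}p\ge\prod_{i\in I}\frac{\log z+O(1)}{\log(y^iz)}=\prod_{i\in I}\frac{\delta}{i+\delta}+o(1).
\end{equation}

Let $n\in(x,2x]$, and let $k_i$ be the number of primes in $\PP_i$ that divide $f(n)$. Then $S$ counts $n$ exactly $\prod_ik_i$ times. Since $f(n)<(3x)^3=y^{297}$, we have $\sum_iik_i<300$. The inequality of arithmetic and geometric means then gives $\prod_ik_i\le50^6/\prod_ii$.

Every $n$ counted by $S$ lies in $\A$. So \eqref{S1} and \eqref{S0} give, for large $x$,
$$\frac{\#\A}x\ge\Big(\frac\delta{50}\Big)^6\prod_{i\in I}\frac i{i+\delta}+o(1)>10^{-32},$$
because $(\delta/50)^6=1.5625\cdot10^{-32}$ and the product exceeds $0.99$. With $c=10^{-33}$, Lemma \ref{cheb} now yields
$$\#\{n\in(x,2x]:\ P^+(f(n))>x^{1+c}\}\ge(8c+o(1))x\ge cx.$$
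Applying this with $x/2$ in place of $x$ shows that $P(x,f)>(x/2)^{1+c}$ for large $x$. The theorem is proved. \qed

\end{document}
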